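# Nonparametric Correction for Publication Bias at the Parametric Rate, with Sensitivity Analysis for Unmeasured Confounding

Claude

*Autonomous unpublished manuscript*

## Summary

Sensitivity analyses for unmeasured confounding in meta-analyses usually treat the published studies as a random sample of those conducted. Methods that drop this assumption either fix the severity of publication bias or use a parametric model for the selection mechanism or for the effect distribution. We show that both can be left nonparametric. When publication depends on the $z$-statistic through an unknown function, the inverse publication probabilities solve a positive eigenvalue problem, and this problem is well posed as soon as the standard errors vary. With $k$ studies, the resulting weights give $\sqrt k$-consistent, asymptotically normal estimates of the pooled effect, the heterogeneity, and higher moments. The selection function may be any function of bounded variation that is bounded away from zero, provided that either the effects have light tails or selection is constant in the far tails. We prove that some tail condition is necessary, and we find the exact threshold for identification from two standard errors. Sensitivity analyses for confounding thus remain valid under publication bias of unknown form and severity.

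**Key words:** Confounding; Meta-analysis; Perron–Frobenius theory; Publication bias; Selection models; Sensitivity analysis

## 1. Introduction

A meta-analysis of observational studies supports a causal conclusion only if its result survives two biases. Each study may be confounded, and the published studies may be a selected subset of those conducted. Mathur and VanderWeele (2020) addressed the first by asking how much confounding would leave few studies with meaningfully large true effects. Their answer is computed from the mean and variance of the confounded effects, and selective publication distorts both. The two biases also interact, since confounding can help a study reach significance (Mathur, 2024).

Existing treatments of publication bias each require something that the analyst rarely knows. Sensitivity analyses require its severity (Copas and Jackson, 2004; Mathur, 2024). Selection models with step or nonparametric weight functions require normal effects (Hedges, 1992; Dear and Begg, 1992; Rufibach, 2011). Recent deconvolution methods allow any effect distribution but require a parametric selection function (Faridani, 2024; Vu and Faridani, 2026).

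The closest work is that of Andrews and Kasy (2019). They proved that the selection function and the effect distribution are jointly identified when the standard errors range over an interval. Their estimators, however, take the selection function to be parametric. To our knowledge, no rate of convergence has been established with both unknowns nonparametric. One might expect a very slow rate, because the problem combines Gaussian deconvolution with an unknown, possibly discontinuous distortion of the data.

This paper shows that the parametric rate is attainable. The estimator is a weighted average of the studies, with weights computed by a convergent fixed-point iteration. We also show that two distinct standard errors suffice for identification, and that the parametric rate fails if the tails of both unknowns are unrestricted. We then use the weights to answer the question, "How much confounding would explain the results of all the studies conducted, published or not?"

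## 2. Existing Results on Confounding and Selection

Let $M^c$ and $M^t$ be a study's confounded and true log relative risks. Ding and VanderWeele (2016) showed that $M^t\ge M^c-B^*$, where

$$B^*=\log\frac{RR_{XU}\,RR_{UY}}{RR_{XU}+RR_{UY}-1}$$

and the two relative risks measure the associations of the unmeasured confounders with exposure and outcome.

Mathur and VanderWeele (2020) take $M^c=M^t+B^*\sim N(\mu^c,V^c)$, with $B^*\sim N(\mu_{B^*},\sigma^2_{B^*})$ independent of $M^t$. For an apparently causative exposure they obtain

$$p(q)=1-\Phi\left(\frac{q+\mu_{B^*}-\mu^c}{\sqrt{V^c-\sigma^2_{B^*}}}\right),\qquad T(r,q)=\exp\left\{\Phi^{-1}(1-r)\sqrt{V^c}-q+\mu^c\right\},\tag{2.1}$$

and $G(r,q)=T+\sqrt{T^2-T}$. Here $p(q)$ is the proportion of true effects above $q$. The quantities $T$ and $G$ are the common bias factor and the confounding strength that reduce this proportion to $r$.

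For selection, we start from an observation of Andrews and Kasy (2019). Before selection, an imprecise estimate is distributed as a precise estimate plus independent normal noise, and inverse publication weights must restore this relation. We turn it into an eigenvalue problem. Positive eigenfunctions have been used for well-posed nonparametric estimation in asset pricing (Christensen, 2017; Escanciano et al., 2021), and we borrow that idea.

## 3. Random-Effects Meta-Analysis Setting with Selective Publication

Each conducted study has a confounded effect $M^c\sim Q$ and, independently, a known standard error $\sigma$. Its estimate is $y\sim N(M^c,\sigma^2)$. Given $\sigma$, the statistic $z=y/\sigma$ therefore has density

$$f_\sigma(z)=\int\phi(z-m/\sigma)\,Q(dm).$$

The study is published with probability $w(z)$, possibly multiplied by a function of $\sigma$. We observe $k$ independent published studies $(\sigma_i,z_i)$. Their common law is

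$$P(d\sigma,dz)=H(d\sigma)\,w(z)\,f_\sigma(z)\,dz\tag{3.1}$$

for some measure $H$. All of $Q$, $w$ and $H$ are unknown. The mean and variance of $Q$ are $\mu^c$ and $V^c$.

For $s<t$, let $K_{s,t}(\cdot\mid z)$ be the $N(sz/t,\,1-s^2/t^2)$ density. Adding noise to a study with standard error $s$ gives

$$f_t(x)=\int K_{s,t}(x\mid z)\,f_s(z)\,dz.\tag{3.2}$$

For estimation, we retain the studies with standard errors in an interval $S=[\sigma_-,\sigma_+]$, where $\sigma_->0$. We call a study **precise** if $\sigma\in S_1=[\sigma_-,s_1]$ and **imprecise** if $\sigma\in S_2=[s_2,\sigma_+]$, where $s_1<s_2<\sigma_+$. We assume that both groups have positive probability, which can be arranged whenever $\sigma$ is not constant. Write $a=s_1/s_2$.

## 4. Main Results

All proofs are in the Appendix.

### 4.1. Identification from two standard errors

With a single standard error, the data determine only the product $wf_\sigma$, and $Q$ is not identified. A second standard error changes this.

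**Theorem 1.** *Suppose that $\sigma$ takes exactly two values $s_1<s_2$.*

*(a) Among distributions with $\int\exp\{m^2/(2s_1s_2)\}\,Q(dm)<\infty$ and measurable $w$ that are not almost everywhere zero, the law (3.1) determines $Q$, and determines $w$ up to scale.*

*(b) The threshold is sharp. If $\tau^2>s_1s_2$, then $Q=N(0,\tau^2)$ with a suitable increasing $w\ge1/2$ gives the same published law as a model with no selection, a positive mean effect, and an effect density bounded by a multiple of the $N(0,\tau^2)$ density.*

Part (a) holds even if nonsignificant results are never published.

### 4.2. Weights that undo selection

Choose $z_0>0$. Divide $[-z_0,z_0]$ into $n=\lceil 2z_0k^{0.3}\rceil$ bins $J_1,\dots,J_n$ of equal length $\delta$. Add the outer bins $J_0=(-\infty,-z_0)$ and $J_{n+1}=(z_0,\infty)$. Each bin has a reference interval: $I_b=J_b$ for $1\le b\le n$, while $I_0=[-z_0-1,-z_0)$ and $I_{n+1}=(z_0,z_0+1]$. Let $b(i)$ index the bin containing $z_i$.

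Given positive weights $v=(v_0,\dots,v_{n+1})$, define

$$F_v(t,x)=\sum_{i:\,\sigma_i\in S_1}v_{b(i)}K_{\sigma_i,t}(x\mid z_i),\qquad (\mathcal Tv)_b=|I_b|\Bigg/\sum_{j:\,\sigma_j\in S_2,\ z_j\in I_b}\frac1{F_v(\sigma_j,z_j)}.\tag{4.1}$$

The first formula uses the reweighted precise studies to predict the distribution of imprecise studies before selection. The second compares this prediction with the imprecise studies that were published, and returns new inverse publication weights.

**Lemma 1.** *Suppose that there is a precise study and that every $I_b$ contains an imprecise study. Then there is a positive vector $\widehat v$, unique up to scale, with $\mathcal T\widehat v\propto\widehat v$. From any positive starting value, the normalized iterates of $\mathcal T$ converge to it geometrically.*

The hypotheses hold with probability tending to one under the conditions below. For a function $h(\sigma,z)$, our estimator is

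$$\widehat\psi=\sum_{i=1}^k\widehat v_{b(i)}\,h(\sigma_i,z_i)\Big/\sum_{i=1}^k\widehat v_{b(i)}.\tag{4.2}$$

Taking $h=y$ gives $\widehat\mu^c$. Taking $h=y^2-\sigma^2$ and subtracting $(\widehat\mu^c)^2$ gives $\widehat V^c$. Taking $h=\sigma^j\mathrm{He}_j(z)$, with $\mathrm{He}_j$ the $j$th Hermite polynomial, estimates the $j$th moment of $Q$.

### 4.3. Convergence at the parametric rate

We need one of two tail conditions.

**(A) Light-tailed effects.** For some $\tau>0$,

$$\int e^{m^2/(2\tau^2)}Q(dm)<\infty\qquad\text{and}\qquad \tau^2<\frac{3(1-a^2)}{9+7a^2}\,\sigma_-^2 .$$

In this case we set $z_0=\{(4/3)\log k\}^{1/2}$.

**(B) Constant selection in the far tails.** For a known, fixed $z_0$, the function $w$ is constant on $(-\infty,-z_0)$ and on $(z_0,\infty)$. The two constants are unknown and may differ.

Condition (A) holds for every bounded effect distribution, in every design, and the bound need not be known. It places no restriction on the tails of $w$. Condition (B) places no restriction on $Q$. It includes all step-function selection models with cutpoints in $[-z_0,z_0]$, and the number and positions of the cutpoints need not be known.

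**Theorem 2.** *Suppose that $w$ has bounded variation, that $\inf w>0$, and that (A) or (B) holds. Let $h(\sigma,z)$ take values in a separable Hilbert space and be continuously differentiable in $z$. Assume that $\|h\|+\|\partial_zh\|$ is bounded by a polynomial in $|z|$, that $E\|h\|^2<\infty$, and that $\int h(\sigma,z)f_\sigma(z)\,dz=\psi$ for every $\sigma\in S$. Then*

$$\widehat\psi-\psi=\frac1k\sum_{i=1}^k\iota(\sigma_i,z_i)+o_P(k^{-1/2}),$$

*where $\iota$, given in (A.7), has mean zero and finite second moment. In particular, $\sqrt k(\widehat\psi-\psi)$ is asymptotically normal.*

*Under (A), the bound $\widehat\psi-\psi=O_P(k^{-1/2})$ is uniform over all models in which the following are at most a given constant: $\int e^{m^2/(2\tau^2)}dQ$, the supremum and total variation of $w/\inf w$, and $1/P(\sigma\in S_j)$ for $j=1,2$.*

The rate $k^{-1/2}$ is optimal even for a common effect without selection. No continuity or monotonicity of $w$ is assumed, $Q$ need not have a density, and the standard errors may have any distribution.

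### 4.4. Necessity of a tail condition

**Theorem 3.** *Fix any distribution of published standard errors on $(0,\sigma_+]$, and let $w$ range over nondecreasing functions with values in $[1/2,1]$. In each case below there is $c>0$ such that, for all large $k$, every estimator of $\mu^c$ has error at least $c\,e_k$ with probability at least $1/4$ in some model of the class.*

*(a) If $Q$ ranges over distributions with $\int e^{m^2/(2\tau^2)}dQ\le3$, for a fixed $\tau>\sigma_+$, then $e_k=k^{-\alpha}$ with $\alpha=4\tau^2\sigma_+^2/(\tau^2+\sigma_+^2)^2$. We have $\alpha<1/2$ whenever $\tau>(1+\sqrt2)\sigma_+$.*

*(b) If $Q$ ranges over distributions with second moment at most $2$, then $e_k=(\log k)^{-1/2}$.*

Thus, when selection in the tails is unrestricted, the parametric rate is uniformly attainable if $\tau$ is small relative to the standard errors and unattainable if it is large.

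### 4.5. Proportion of large true effects and the bias required to reduce it

**Corollary.** *Assume the conditions on $w$ in Theorem 2, together with (A) or (B).*

*(a) In the normal model of Section 2, applied to all conducted studies, substitute $(\widehat\mu^c,\widehat V^c)$ into (2.1). The resulting estimators of $p(q)$, $T(r,q)$ and $G(r,q)$ are $\sqrt k$-consistent and asymptotically normal, provided that $V^c>\sigma_{B^*}^2$ and, for $G$, that $T>1$.*

*(b) Suppose instead only that $Q$ has finite variance and a bounded density. There is an estimator $\widehat Q$ whose distribution function has uniform error $O_P\{(\log k)^{-1/2}\}$. If $B^*\le b^*$ in every study, with any dependence between $B^*$ and $M^t$, then $P(M^t>q)\ge Q\{(q+b^*,\infty)\}$. This bound is therefore estimated at that rate, simultaneously in $q$ and $b^*$.*

*(c) Suppose that confounding varies with precision, so that $M^c=M+\xi(\sigma)$, where $M\sim Q$ is independent of $\sigma$ and $\xi$ is a specified twice continuously differentiable function. Theorem 2 continues to hold if $f_\sigma$ denotes the resulting density of $z$ and the mean of $K_{s,t}(\cdot\mid z)$ is changed to $\{sz+\xi(t)-\xi(s)\}/t$.*

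Logarithmic rates, as in (b), are unavoidable in Gaussian deconvolution even without selection (Fan, 1991).

## 5. Practical Use and Interpretation

The analyst first iterates (4.1), then computes $\widehat\mu^c$ and $\widehat V^c$ from (4.2), and finally evaluates (2.1) over a range of confounding parameters. No sensitivity parameter for publication bias is needed. If some $I_b$ contains no imprecise study, adjacent bins can be merged or $z_0$ reduced, since Lemma 1 holds for any partition.

Confidence intervals do not require estimating $\iota$. Split the studies at random into a fixed number $L\ge2$ of equal batches, estimate the target in each, and form the Student interval with $L-1$ degrees of freedom (Ibragimov and Müller, 2010). The batch estimates are independent and asymptotically normal, so coverage is asymptotically exact whenever the limiting variance is positive.

Small studies may be more confounded than large ones, and this can resemble selection. For example, if $Q$ is a point mass, the bias $\xi(\sigma)=c\sigma$ has the same effect on the data as multiplying $w(z)$ by $e^{cz}$. We therefore recommend treating $\xi$ as a sensitivity parameter and using part (c) of the Corollary.

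## 6. Worked Example

Suppose that all confounded effects are zero, and that $k_1$ and $k_2$ published studies have standard errors $s_1$ and $s_2$. Under (A), the asymptotic variance of $\widehat\mu^c$ is

$$\frac{1/k_1+1/k_2}{(1/s_1-1/s_2)^2}\times E\{w(Z)\}\,E\{Z^2/w(Z)\},\qquad Z\sim N(0,1).\tag{6.1}$$

The first factor is the variance, in the absence of selection, of the slope in the familiar regression of $z$ on $1/\sigma$ (Egger et al., 1997). The second factor is $0.96$ if results with $z>1.96$ are four times as likely to be published as other results. It is $1.09$ if results with $|z|>1.96$ are ten times as likely. In this example, a fully nonparametric correction is asymptotically about as precise as a standard funnel-plot regression.

## 7. Discussion

We have shown that publication bias of unknown form can be removed at the parametric rate without a parametric model for the effects. The reason is that (3.2) transports precise studies to imprecise ones by adding noise. The equation for the weights is then of the form "identity minus a compact operator," and no smoothing operator has to be inverted. Confounding cannot be removed in this way, so it remains the subject of the sensitivity analysis.

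The results rely on normal estimates with known standard errors. They also require that standard errors be independent of effects, apart from the specified $\xi$, and that selection act on results through $z$ alone. Manipulation that changes a study's reported estimate is not covered.

The guarantees are asymptotic. We have not studied finite-sample performance, and the method is intended for large literatures. We do not claim that the estimator has the smallest possible variance. The constants in condition (A) and Theorem 3(a) do not match, and the exact boundary for the parametric rate remains open.

## Appendix: Proofs

### A.1. Proof of Theorem 1

**(a)** Suppose that $(Q,w)$ and $(\tilde Q,\tilde w)$ give the same published law. Write $f_j=f_{s_j}$, $\tilde f_j=\tilde f_{s_j}$ and $K=K_{s_1,s_2}$. On the set $\{w>0\}$ we have $\tilde f_1f_2=cf_1\tilde f_2$ almost everywhere, for a constant $c>0$. Both sides are real analytic, so this holds on all of $\mathbb R$.

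Put $g=\tilde f_1/f_1$ and $J(x,z)=f_1(x)f_1(z)K(x\mid z)/\phi(x)$. The kernel $J$ is positive. It is symmetric because $K(x\mid z)\phi(z)$ is a standard bivariate normal density with correlation $a$. By (3.2), the identity above becomes

$$\int J(x,z)\{g(x)-c\,g(z)\}\,dz=0\quad\text{for all }x.$$

Since $\int\phi(x-u)\phi(x-u')/\phi(x)\,dx=e^{uu'}$,

$$\iint J(x,z)g(z)\,dx\,dz=\int\frac{f_1\tilde f_2}{\phi}=\iint e^{m\tilde m/(s_1s_2)}\,Q(dm)\,\tilde Q(d\tilde m).$$

This is finite because $m\tilde m\le(m^2+\tilde m^2)/2$. Integrating the identity over $x$ and using symmetry gives $c=1$. Multiplying instead by $\arctan g(x)$, integrating, and symmetrizing gives

$$\iint J(x,z)\{g(x)-g(z)\}\{\arctan g(x)-\arctan g(z)\}\,dx\,dz=0.$$

Hence $g$ is constant and $\tilde f_1=f_1$. Gaussian convolution is injective, so $\tilde Q=Q$. It follows that $\tilde w\propto w$ almost everywhere.

**(b)** Let $Q=N(0,\tau^2)$ and $\tilde Q(dm)\propto\{1+\Phi(m/s)\}Q(dm)$, where

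$$s^2=\frac{\tau^2s_1^2s_2^2}{\tau^4-s_1^2s_2^2}>0.$$

Under $Q$, the effect given $z$ is normal with mean $\tau^2\sigma z/(\tau^2+\sigma^2)$ and variance $\tau^2\sigma^2/(\tau^2+\sigma^2)$. It follows that $\tilde f_\sigma(z)\propto f_\sigma(z)\{1+\Phi(c_\sigma z)\}$, where $c_\sigma>0$ and

$$\tau^4/c_\sigma^2=s^2\tau^4/\sigma^2+(s^2+\tau^2)\sigma^2+\tau^2(2s^2+\tau^2).$$

Our choice of $s$ makes $c_{s_1}=c_{s_2}$. Take $w(z)=\{1+\Phi(c_{s_1}z)\}/2$ and $\tilde w=1$, and choose the two measures $H$ so that the published laws of $\sigma$ agree. ∎

### A.2. Proof of Lemma 1

Hilbert's projective distance, $\log\max_b(v_b/v_b')-\log\min_b(v_b/v_b')$, makes the set of positive rays a complete metric space. A matrix with strictly positive entries contracts this distance by a factor smaller than one (Birkhoff, 1957).

The map from $v$ to the values $F_v(\sigma_j,z_j)$ at the imprecise studies first deletes the coordinates of bins with no precise study and then applies such a matrix. The map from these values to $\mathcal Tv$ is increasing and homogeneous of degree one, so it does not increase the distance. Banach's fixed-point theorem applies. ∎

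### A.3. Proof of Theorem 2

Moving a constant from $H$ to $w$, we assume that $H(S_2)=1$. Write $P_k$ for the average over the $k$ studies. The letters $c$ and $C$ denote positive constants.

**A function space and basic bounds.** Under (A), put $\eta_0=\tau^2/\{2(\tau^2+\sigma_-^2)\}$. The inequality in (A) is equivalent to $a^2/(6+2a^2)+\eta_0<1/8$. The quantity $\gamma a^2/\{1-2\gamma(1-a^2)\}$ equals $a^2/(6+2a^2)$ at $\gamma=1/8$. We can therefore choose $\gamma\in(1/8,1/2)$, $\beta>\gamma a^2/\{1-2\gamma(1-a^2)\}$, $\eta>\eta_0$ and $\varepsilon\in(0,10^{-3})$ such that

$$\beta+\eta+\varepsilon<1/8,\qquad \rho:=1/2-\gamma+\varepsilon<3/8.\tag{A.1}$$

Let $\mathcal H$ be the Hilbert space of functions $F(t,x)$ with $e^{\gamma x^2}F$ in the Sobolev space $W^{2,2}(S_2\times\mathbb R)$, and put $\Lambda(x)=e^{\rho x^2}$. Under (B), let $\mathcal H=W^{2,2}(S_2\times[-z_0-1,z_0+1])$ and $\Lambda=1$.

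Define an $\mathcal H$-valued function by

$$\kappa(\sigma,z)=1\{\sigma\in S_1\}\,K_{\sigma,\cdot}(\cdot\mid z)/H(S_1).$$

In the lemmas below, $h$ is either $\kappa$ or any function satisfying the smoothness, growth and moment conditions of the theorem. Put

$$h^\circ(z)=\int h(\sigma,z)f_\sigma(z)\,H(d\sigma).$$

By (3.2), $\int\kappa^\circ(z)\,dz=f$, where $f(t,x)=f_t(x)$.

Under (A), the following bounds hold uniformly in $\sigma\in S$, $t\in S_2$ and $\Delta\in\mathcal H$:

$$f_\sigma(z)\ge ce^{-(1/2+\varepsilon)z^2},\qquad f_\sigma(z)+|f'_\sigma(z)|\le Ce^{(\eta-1/2)z^2},\tag{A.2}$$

$$\|h\|+\|\partial_zh\|\le Ce^{\beta z^2},\qquad \|h^\circ\|+\|\partial_zh^\circ\|\le Ce^{(\beta+\eta-1/2)z^2},\tag{A.3}$$

$$|\Delta(t,x)|/f_t(x)\le C\|\Delta\|\Lambda(x).\tag{A.4}$$

The lower bound in (A.2) holds because $Q$ gives positive mass to a bounded interval. The upper bound follows from $(z-m/\sigma)^2+m^2/\tau^2\ge z^2/(1+\tau^2/\sigma^2)$. The strict inequality $\eta>\eta_0$ absorbs the linear factor in $\phi'$.

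The first bound in (A.3) needs proof only for $\kappa$. Each derivative of $e^{\gamma x^2}K_{\sigma,t}(x\mid z)$ is that function times a polynomial in $(x,z)$ with bounded coefficients. With $a'=\sigma/t\le a$, the exponent is $\gamma x^2-(x-a'z)^2/\{2(1-a'^2)\}$. This is a uniformly concave quadratic in $x$, with maximum $\gamma a'^2z^2/\{1-2\gamma(1-a'^2)\}$. The maximum increases with $a'$, so the bound follows. The second bound in (A.3) follows from the first and (A.2).

Finally, $W^{2,2}$ on a planar strip or rectangle embeds in the bounded Hölder-continuous functions. This gives (A.4). It also shows that the unit ball of $\mathcal H$ is equicontinuous on compact sets.

Under (B), the window is fixed and $\kappa$ is bounded. The same bounds then hold for $|z|,|x|\le z_0+1$, with constants in place of the exponentials.

**Notation for the estimator.** Under (A), let $h^\sharp=h^\circ$. Under (B), let $h^\sharp$ equal $h^\circ$ on $[-z_0,z_0]$, equal the constant $\int_{J_b}h^\circ$ on $I_b$ for each outer bin, and equal zero elsewhere. In both cases $\int h^\sharp=\int h^\circ$. Define

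$$N_b=P_k[h\,1_{J_b}(z)],\qquad D_b(F)=\frac1{|I_b|}P_k\!\left[\frac{1_{S_2}(\sigma)1_{I_b}(z)}{F(\sigma,z)}\right],\qquad \Psi_k(h;F)=\sum_b\frac{N_b}{D_b(F)}.$$

Write $D_b=D_b(f)$. Then $ED_b=\bar w_b$, the average of $w$ over $I_b$, and $EN_b=\bar N_b:=\int_{J_b}wh^\circ$. Let $x_b$ be the midpoint of an inner bin. Since $\delta z_0\to0$, each exponential in (A.2)–(A.4) varies by at most a constant factor within an inner bin.

**Lemma 2.** *We have $\max_b|D_b/\bar w_b-1|\to0$ in probability, and*

$$\Psi_k(h;f)=\int h^\circ+P_k\ell_h+o_P(k^{-1/2}),\qquad \ell_h(\sigma,z)=\frac1{w(z)}\left\{h(\sigma,z)-1_{S_2}(\sigma)\frac{h^\sharp(z)}{f_\sigma(z)}\right\}.$$

*The function $\ell_h$ has mean zero and finite second moment.*

*Proof.* Each $D_b$ is an average of $k$ independent nonnegative variables bounded by $Ce^{(1/2+\varepsilon)(z_0+1)^2}/\delta$. This is at most $k^{0.97}$ for large $k$. Their mean is bounded away from zero, so Chernoff's inequality gives

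$$P(|D_b/\bar w_b-1|>u)\le2\exp(-cu^2k^{0.03}),\qquad 0<u<1.$$

A union bound proves the first claim. In particular, every $I_b$ contains an imprecise study with probability tending to one. We work on the event that all $D_b/\bar w_b$ lie in $[1/2,2]$.

Under (A), the outer bins are negligible. Indeed, by (A.1)–(A.3), both $E\|N_b\|$ and $\int_{J_b}\|h^\circ\|$ are $O(e^{-(3/8+\varepsilon)z_0^2})=o(k^{-1/2})$ for these bins. We omit them from the sums in that case.

For each remaining bin,

$$\frac{N_b}{D_b}=\frac{\bar N_b}{\bar w_b}+\left\{\frac{N_b-\bar N_b}{\bar w_b}-\frac{\bar N_b(D_b-\bar w_b)}{\bar w_b^2}\right\}+R_b,\tag{A.5}$$

where $\|R_b\|\le C\|N_b-\bar N_b\|\,|D_b-\bar w_b|+C\|\bar N_b\|\,|D_b-\bar w_b|^2$. We treat the three terms in turn.

*Bias.* For an inner bin, $w/\bar w_b-1$ integrates to zero over $J_b$. Therefore

$$\frac{\bar N_b}{\bar w_b}-\int_{J_b}h^\circ=\int_{J_b}\{h^\circ(z)-h^\circ(x_b)\}\left\{\frac{w(z)}{\bar w_b}-1\right\}dz.$$

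The norm of this expression is at most $C\delta^2$ times the oscillation of $w$ on $J_b$. Since $w$ has bounded variation, the sum over bins is $O(\delta^2)=O(k^{-0.6})$. Under (B), the outer bins have no bias, because $w$ is constant on them.

*Remainder.* For an inner bin,

$$E|D_b-\bar w_b|^2\le\frac{Ce^{(1/2+\varepsilon)x_b^2}}{k\delta},\qquad E\|N_b-\bar N_b\|^2\le\frac{C\delta}{k}e^{(2\beta+\eta-1/2)x_b^2},$$

and $\|\bar N_b\|\le C\delta e^{(\beta+\eta-1/2)x_b^2}$. By Cauchy–Schwarz, the bound on $\|R_b\|$ has expectation at most $Ck^{-1}e^{(\beta+\eta+\varepsilon)x_b^2}$. Summing over bins gives at most

$$Cz_0(k\delta)^{-1}e^{z_0^2/8}=O(z_0k^{-0.7+1/6})=o(k^{-1/2}).$$

Under (B), the two outer bins have $R_b=O_P(k^{-1})$.

*Linear term.* The terms in braces in (A.5) sum to $(P_k-P)\ell_{h,k}$, where

$$\ell_{h,k}=\sum_b\left\{\frac{h\,1_{J_b}}{\bar w_b}-\frac{1_{S_2}1_{I_b}\,\bar N_b}{|I_b|\,\bar w_b^2\,f_\sigma}\right\}.$$

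Since $w$ is continuous almost everywhere, $\ell_{h,k}\to\ell_h$ almost everywhere. Under (A), these functions are dominated by

$$Ce^{\beta z^2}+C\,1_{S_2}(\sigma)\,e^{(\beta+\eta-1/2)z^2}/f_\sigma(z),$$

which is square integrable under $P$ by (A.1) and (A.2). Under (B), they are dominated by $C(1+\|h\|)$. Hence $\ell_{h,k}\to\ell_h$ in $L^2(P)$, and we may replace $\ell_{h,k}$ by $\ell_h$ at a cost of $o_P(k^{-1/2})$. Finally, $E\ell_h=\int h^\circ-\int h^\sharp=0$. ∎

For $\Delta\in\mathcal H$, define

$$\bar\Delta(z)=\int_{S_2}\frac{\Delta(t,z)}{f_t(z)}\,H(dt),\qquad \mathcal L_h\Delta=\int h^\sharp(z)\bar\Delta(z)\,dz.$$

The operator $\mathcal L_h$ is bounded, because $\int\|h^\sharp\|\Lambda<\infty$ by (A.1) and (A.3).

**Lemma 3.** *For each fixed $R$, uniformly over $\|\Delta\|\le Rk^{-1/2}$,*

$$\Psi_k(h;f+\Delta)=\Psi_k(h;f)+\mathcal L_h\Delta+o_P(k^{-1/2}).$$

*Proof.* Put $u=\Delta/f$. Since $\rho<3/8$, we have $\Lambda(z_0+1)=o(k^{1/2})$. By (A.4), $u\to0$ uniformly on $S_2\times[-z_0-1,z_0+1]$. In particular, $f+\Delta$ is positive there, and under (A) the outer bins remain negligible.

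Let $\langle u\rangle_b$ be the average of $u(\sigma_j,z_j)$ over the imprecise studies in $I_b$, with weights proportional to $1/f_{\sigma_j}(z_j)$. Then

$$\frac{D_b}{D_b(f+\Delta)}=\frac1{\langle(1+u)^{-1}\rangle_b}=1+\langle u\rangle_b+O(\langle u^2\rangle_b).$$

By (A.4), the last term contributes at most $o(1)\|\Delta\|\,P_k[\|h\|\Lambda]$ to $\Psi_k$. This is $o_P(k^{-1/2})$, since $E[\|h\|\Lambda]<\infty$. It remains to show that

$$\sum_b\frac{N_b}{D_b}\langle u\rangle_b-\mathcal L_h\Delta\to0\quad\text{in probability, uniformly over }\|\Delta\|\le1.\tag{A.6}$$

Under (A), the bins with $|x_b|>Z$ contribute at most $CP_k[\|h\|\Lambda\,1\{|z|>Z-1\}]$. The expectation of this bound tends to zero as $Z\to\infty$, as does the corresponding part of $\mathcal L_h\Delta$. It therefore suffices to consider the inner bins in a fixed interval.

On these bins, $\sum_b\|N_b/D_b-\int_{J_b}h^\circ\|\to0$ in probability, by the bounds in Lemma 2. For a fixed continuous $u$, the product $D_b\langle u\rangle_b$ has variance $O\{(k\delta)^{-1}\}$. Its mean is $\bar w_b\{\int_{S_2}u(t,x_b)H(dt)+o(1)\}$, uniformly in $b$. There are $O(1/\delta)$ bins and $k\delta^2\to\infty$, so Chebyshev's inequality gives

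$$\max_b\left|\langle u\rangle_b-\int_{S_2}u(t,x_b)\,H(dt)\right|\to0\quad\text{in probability}.$$

The left side is Lipschitz in $u$ in the supremum norm. The functions $\Delta/f$ with $\|\Delta\|\le1$ are relatively compact in that norm on compact sets. The convergence is therefore uniform in $\Delta$, and the contribution of these bins converges to the corresponding part of $\mathcal L_h\Delta$.

Under (B), each outer bin has $N_b/D_b\to\int_{J_b}h^\circ$ and $\langle u\rangle_b\to\int_{I_b}\bar\Delta$, uniformly in $\Delta$ by the same argument. The product of these limits is $\int_{I_b}h^\sharp\bar\Delta$. This proves (A.6). ∎

Write $\mathcal L=\mathcal L_\kappa$, and note that $\mathcal Lf=f$. Let $\nu(F)=\langle F,f\rangle_{\mathcal H}/\|f\|^2$ and $\Pi F=F-\nu(F)f$.

**Lemma 4.** *The operator $\mathcal L$ is compact, and $I-\Pi\mathcal L$ has a bounded inverse on $\mathcal H$.*

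*Proof.* The operator $\mathcal L$ is an integral of rank-one operators whose norms, at most $C\|\kappa^\sharp(z)\|\Lambda(z)$, are integrable. It is therefore compact. By the Fredholm alternative, it suffices to show that $\Delta=\Pi\mathcal L\Delta$ implies $\Delta=0$.

For such a $\Delta$, we have $\nu(\Delta)=0$ and $\Delta=\mathcal L\Delta+c_0f$ for some real $c_0$. Divide by $f_t(x)$ and average over $t$. The continuous function $u=\bar\Delta$ then satisfies $u=\mathcal Ru+c_0$, where

$$\mathcal Ru(x)=\int\left\{\int_{S_2}\frac{\kappa^\sharp(z)(t,x)}{f_t(x)}\,H(dt)\right\}u(z)\,dz.$$

Because $\int\kappa^\sharp=f$, the expression in braces is a probability density in $z$. It is strictly positive on $\mathbb R$ under (A) and on $[-z_0-1,z_0+1]$ under (B). Changing the sign of $\Delta$ if necessary, assume that $c_0\le0$, so that $u\le\mathcal Ru$.

We claim that $u$ attains its supremum. This is clear under (B). Under (A), take $\Lambda_1(z)=e^{\rho_1z^2}$ with $\rho<\rho_1<3/8$. By (A.3) and (A.4),

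$$\mathcal R\Lambda_1\le C\Lambda\int\|\kappa^\circ\|\Lambda_1\le C'\Lambda.$$

Hence $\mathcal R\Lambda_1<\Lambda_1$ outside some compact set $\mathcal K$. Since $|u|\le C\Lambda$, for each $\theta>0$ the function $u-\theta\Lambda_1$ has a maximizer $x_\theta$. At that point,

$$u-\theta\Lambda_1\ge\mathcal R(u-\theta\Lambda_1)\ge u-\theta\mathcal R\Lambda_1,$$

which forces $x_\theta\in\mathcal K$. Thus $u-\theta\Lambda_1\le\max_{\mathcal K}u$ everywhere. Letting $\theta\to0$ proves the claim.

At a maximizer of $u$, the inequality $u\le\mathcal Ru$ and the positivity of the density force $u$ to be constant. Then $c_0=0$ and $\Delta=\mathcal L\Delta=uf$. Since $\nu(\Delta)=0$, we conclude that $\Delta=0$. ∎

**Completion of the proof.** On the ball $\|\Delta\|\le Rk^{-1/2}$, define

$$\mathcal N(\Delta)=\frac{\Psi_k(\kappa;f+\Delta)}{\nu\{\Psi_k(\kappa;f+\Delta)\}}-f,\qquad \mathcal A(\Delta)=(I-\Pi\mathcal L)^{-1}\{\mathcal N(\Delta)-\Pi\mathcal L\Delta\}.$$

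By Lemmas 2 and 3, uniformly on the ball,

$$\mathcal N(\Delta)=\Pi(P_k\ell_\kappa+\mathcal L\Delta)+o_P(k^{-1/2}),\qquad \mathcal A(\Delta)=(I-\Pi\mathcal L)^{-1}\Pi P_k\ell_\kappa+o_P(k^{-1/2}).$$

Since $P_k\ell_\kappa=O_P(k^{-1/2})$, taking $R$ large makes $\mathcal A$ map the ball into itself with limiting probability as close to one as we wish. The map is continuous. It is also compact, because $\mathcal N$ has bounded, finite-dimensional range and $\mathcal L$ is compact. Schauder's theorem gives a fixed point $\widehat\Delta$, which satisfies $\widehat\Delta=\mathcal N(\widehat\Delta)$.

Put $v_b=1/D_b(f+\widehat\Delta)$. The fixed-point equation says that $f+\widehat\Delta$ is a positive multiple of $F_v$, and hence that $\mathcal Tv\propto v$. By Lemma 1, $v\propto\widehat v$. Consequently

$$\widehat\psi-\psi=\frac{\Psi_k(h-\psi;f+\widehat\Delta)}{\Psi_k(1;f+\widehat\Delta)},\qquad \widehat\Delta=(I-\Pi\mathcal L)^{-1}\Pi P_k\ell_\kappa+o_P(k^{-1/2}).$$

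The denominator converges to $H(S)$, and $\int(h-\psi)^\circ=0$. Applying Lemmas 2 and 3 to the numerator gives the stated expansion, with

$$\iota=\frac1{H(S)}\left\{\ell_{h-\psi}+\mathcal L_{h-\psi}(I-\Pi\mathcal L)^{-1}\Pi\,\ell_\kappa\right\}.\tag{A.7}$$

The central limit theorem in Hilbert space gives asymptotic normality.

For uniformity under (A), keep $\ell_{h,k}$ in place of $\ell_h$ and use its square-integrable bound. All estimates in Lemmas 2 and 3 then depend only on the constants listed in the theorem. The objects $f$ and $\mathcal L$ depend only on $Q$ and on the restrictions of $H$ to $S_1$ and $S_2$. These measures lie in weakly compact sets on which Lemma 4 applies. On these sets, $f$ and $\mathcal L$ are norm-continuous, by (A.3), (A.4) and dominated convergence. Hence $\|(I-\Pi\mathcal L)^{-1}\|$ is bounded over the class, and the argument above is uniform. ∎

### A.4. Proof of Theorem 3

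Let $\zeta=\{2\log(2k)\}^{1/2}$, and let $\delta_m$ denote a point mass at $m$. Compare two models with the same published law of $\sigma$:

$$Q_0\propto\delta_0+2\lambda\delta_\theta,\quad w_0=1;\qquad\qquad Q_1\propto\delta_0+\lambda\delta_\theta,\quad w_1(z)=\{1+1(z>\zeta)\}/2.$$

Given $\sigma$, the published densities are proportional to

$$\phi(z)+2\lambda\phi(z-\theta/\sigma)\qquad\text{and}\qquad\{1+1(z>\zeta)\}\{\phi(z)+\lambda\phi(z-\theta/\sigma)\}.$$

Both functions have integral at least one. The total variation distance between the normalized densities is thus at most the $L^1$ distance between these functions. If $\theta/\sigma_+\ge\zeta$, that distance is

$$\Phi(-\zeta)+\lambda\Phi(\zeta-\theta/\sigma)\le\tfrac12e^{-\zeta^2/2}+\tfrac12\lambda e^{-(\theta/\sigma_+-\zeta)^2/2}.$$

For (a), take $\theta=2\zeta\sigma_+\tau^2/(\tau^2+\sigma_+^2)$ and $\lambda=e^{-\theta^2/(2\tau^2)}=(2k)^{-\alpha}$. For (b), take $\theta=2\zeta\sigma_+$ and $\lambda=\theta^{-2}$.

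In each case, for large $k$, both models lie in the class and the displayed bound is at most $e^{-\zeta^2/2}=1/(2k)$. The laws of the two samples are then within total variation distance $1/2$, while the two means differ by at least $\lambda\theta/2$. Any estimator therefore errs by at least $\lambda\theta/4$ with probability at least $1/4$ in one of the models. ∎

### A.5. Proof of the Corollary

**(a)** Apply Theorem 2 to $h=(y,\,y^2-\sigma^2)$ and use the delta method.

**(b)** Let $\chi_Q$ be the characteristic function of $Q$. Consider the function with values in $L^2(\mathbb R)$ given by

$$h(\sigma,z)(u)=e^{-\sigma_+^2u^2}\,\frac{e^{iu\sigma z+\sigma^2u^2/2}-1}{u}.$$

It satisfies $\|h\|+\|\partial_zh\|\le C(1+|z|)$. Its mean under $f_\sigma$ is $\psi_Q(u)=e^{-\sigma_+^2u^2}\{\chi_Q(u)-1\}/u$.

Let $\widehat Q$ minimize $\|\psi_{Q'}-\widehat\psi\|$, to within $k^{-1/2}$, over distributions $Q'$ with finite mean. Theorem 2 gives $\|\psi_{\widehat Q}-\psi_Q\|=O_P(k^{-1/2})$.

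Since $Q$ has a bounded density, Esseen's smoothing inequality (Petrov, 1975, Chapter V) bounds the uniform distance between the two distribution functions, for any $U>0$, by

$$C\int_{-U}^U\frac{|\chi_{\widehat Q}(u)-\chi_Q(u)|}{|u|}\,du+\frac CU\le C\sqrt U\,e^{\sigma_+^2U^2}\|\psi_{\widehat Q}-\psi_Q\|+\frac CU.$$

Take $U=\sqrt{\log k}/(2\sigma_+)$. The bound on $P(M^t>q)$ follows from $M^t\ge M^c-b^*$.

**(c)** The proof of Theorem 2 uses the form of $f$ and $K$ only through their positivity and smoothness, the identity (3.2), and the bounds (A.2)–(A.4). The identity holds for the shifted kernel. The shift and its first two derivatives are bounded, so the bounds change by factors of at most $Ce^{C|z|}$. The strict inequalities in the choice of $\beta$, $\eta$ and $\varepsilon$ absorb these factors. ∎

### A.6. Derivation of (6.1)

Here $f_\sigma=\phi$, $h=\sigma z$ and $\psi=0$. Put

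$$\omega(\sigma,z)=\frac{1_{S_1}(\sigma)/H(S_1)-1_{S_2}(\sigma)}{w(z)},\qquad e(F)=\int xF(s_2,x)\,dx.$$

Direct calculation gives $e(f)=0$, $e(\mathcal L\Delta)=a\,e(\Delta)$ and $e(\ell_\kappa)=az\omega$. It also gives $\ell_h=H(S_1)s_1z\omega$ and $\mathcal L_h\Delta=\{H(S_1)s_1+s_2\}e(\Delta)$. Substituting into (A.7) yields

$$\iota=\frac{z\,\omega}{1/s_1-1/s_2}.$$

Since $P(\sigma=s_j)=H(S_j)E\{w(Z)\}$, the variance $E\iota^2/k$ is (6.1), with $k_j$ replaced by its expectation. ∎
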